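# A Gauss–Bonnet proof of positivity for perverse sheaves on moduli of curves and abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Arapura and Patel that perverse sheaves on $\mathscr M_{g,n}$ and $\mathscr A_{g,n}$ have nonnegative Euler characteristic in characteristic zero. The Euler characteristic is a curvature integral on a Siegel modular variety, and the integrand is an average of determinants of quaternionic matrices. The proof uses no toroidal compactification, semipositivity theorem, logarithmic index theorem or Fulton–Lazarsfeld inequality. It also gives strict positivity for every nonzero perverse sheaf on $\mathscr M_{g,n}$ and $\mathscr A_g$.

## 1. Introduction

Let $\mathscr M_{g,n}$, with $2g-2+n>0$, be the stack of smooth pointed curves. Let $\mathscr A_{g,n}$, with $g\ge1$ and $n\ge0$, be the $n$-th fibre power of the universal principally polarized abelian variety over $\mathscr A_g$. If a variety $Y$ is a finite étale cover of degree $e$ of a stack $\mathscr X$, then $\chi^{orb}(\mathscr X,K)=\chi(Y,K|_Y)/e$. Sheaves are $\ell$-adic or, over $\mathbb C$, algebraically constructible with coefficients in a field of characteristic zero.

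**Theorem 1.** *Let $\mathscr X$ be a finite product of stacks $\mathscr M_{g,n}$ and $\mathscr A_{g,n}$ over an algebraically closed field of characteristic zero. For every perverse sheaf $K$ on $\mathscr X$,*
$$\chi^{orb}(\mathscr X,K)\ge 0 .$$
*The inequality is strict if $K\neq0$ and no factor is an $\mathscr A_{g,n}$ with $n>0$.*

### Previous work

Nonnegativity is the main theorem of Arapura and Patel [AP, Theorem 1.2], who also treat products of either type. Their argument for curves passes through an auxiliary statement that fails as written (see §6). The simplest proofs I know are that of [AP] for $\mathscr A_{g,n}$ and that of Arapura, Mese and Patel [AMP] for $\mathscr M_{g,n}$. Both show that a special compactification has nef logarithmic cotangent bundle. They then apply the index theorem of Wu and Zhou [WZ] and Fulton–Lazarsfeld positivity. Akdenizli and Tran [AT] extended this method to Hermitian locally symmetric varieties. The use of characteristic cycles for such inequalities goes back to Franecki and Kapranov [FK].

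Strict positivity was known for sheaves of full support [AMP, AT], and for all nonzero perverse sheaves on ball quotients [AM].

### What is new

The earlier proofs are short once their inputs are granted, but those inputs carry the difficulty. Here each is replaced by a direct argument.

| Input to the earlier proofs | Replacement |
|---|---|
| Fujita–Kawamata semipositivity; Fulton–Lazarsfeld positivity, which rests on hard Lefschetz | The sign of a quaternionic determinant (§2) |
| Toroidal compactification of $\mathscr A_g$; the logarithmic index theorem | A theta function and a cutoff (§3) |
| Faltings–Chai compactification of $\mathscr A_{g,n}$ | Direct image to $\mathscr A_g$ (§4) |
| Semipositivity theorems of Fujino and Keel; logarithmic Kodaira–Spencer theory; Boggi–Pikaart compactifications | A finite map to a Siegel modular variety (§5) |

To my knowledge, the strict inequality for arbitrary support is also new. It gives $(-1)^{\dim\mathscr Z}\chi^{orb}(\mathscr Z)>0$ for every irreducible closed local complete intersection $\mathscr Z$ in $\mathscr A_g$ or $\mathscr M_{g,n}$. This answers the question in [AP, Remark 4.4].

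### Standard tools

By the Lefschetz principle and the comparison theorem [BBD, §6.1], we may work over $\mathbb C$ in the classical topology. Besides classical facts such as resolution of singularities, Torelli's theorem and stable reduction, we use the following three.

For an irreducible closed subvariety $Z$ of a smooth variety $V$, let $\Lambda_Z\subset T^*V$ be the closure of the conormal bundle of $Z_{\rm reg}$. Let $F$ be a complex on $V$, constructible for a Whitney stratification with connected strata $S$.

**(A) Characteristic cycles** [D, §§4.2, 4.3, 5.2]. The suitably shifted vanishing cycle functor $\Phi_h$ preserves perversity and commutes with proper direct image. The complex $\Phi_hF$ is supported on the critical points of $h$ on the strata. One has
$$CC(F)=\sum_S m_S\Lambda_{\bar S},\qquad m_S=\chi\big((\Phi_hF)_o\big).$$
Here $h$ is a holomorphic germ vanishing at $o\in S$, such that $dh(o)$ is a general point of $\Lambda_{\bar S}$ and the graph of $dh$ is transverse to $\Lambda_{\bar S}$ there. If $F$ is perverse, then $m_S\geq0$, and $m_S>0$ when $S$ is open in the support.

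**(B) Kashiwara's index formula** [K], [KS, §9.5]. Suppose $\rho:V\to[0,\infty)$ is proper and real analytic, and the graph of $\partial\rho$ meets $\bigcup_S\Lambda_{\bar S}$ in a compact set. Then
$$\chi(V,F)=\operatorname{graph}(\partial\rho)\cdot CC(F).$$

**(C) Gauss–Bonnet–Chern** [BSS, Ch. 1]. Let $s$ be a smooth section, with compact zero set, of a rank $d$ complex vector bundle on a complex $d$-fold. Let $\nabla'$ be a connection with $\nabla's=0$ outside a compact set. Then $c_d(\nabla')$ vanishes where $s$ is nonzero and parallel, and $\int c_d(\nabla')$ is the algebraic number of zeros of $s$. On a singular variety, we apply this to a resolution.

## 2. The integrand is positive

Let $X=X_g=\Gamma(3)\backslash\mathfrak H_g$ be the Siegel modular variety of level $3$, and put $d=\dim X$. Write $\tau=x+iy\in\mathfrak H_g$. A covector is $\operatorname{tr}(\xi\,d\tau)$ with $\xi$ symmetric, and its invariant norm is given by $\|\xi\|^2=\operatorname{tr}(y\xi y\bar\xi)$.

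Let $P$ be the bundle of lines in $T^*X\oplus\mathbb C$. It contains $T^*X$ through $\xi\mapsto[\xi:1]$. Let $\bar\Lambda_Z$ be the closure of $\Lambda_Z$ in $P$. Give the rank $d$ bundle
$$Q=(T^*X\oplus\mathbb C)/\mathcal O_P(-1)$$
the quotient metric. Denote its Chern connection by $\nabla$ and its top Chern form by $c_d(Q)=\det(\frac{i}{2\pi}R_Q)$.

**Lemma 2.** *On $\mathbb C^d$, consider a $d\times d$ matrix*
$$R=\sum_a\beta_a\wedge\beta_a^*-\sum_b\alpha_b\wedge\alpha_b^*,\tag{1}$$
*where the $\beta_a$ are columns of $(1,0)$-forms, the $\alpha_b$ are columns of $(0,1)$-forms, and $*$ is conjugate transpose. Let $\beta$ and $\alpha$ be linear combinations of the $\beta_a$ and the $\alpha_b$, respectively, with independent standard complex Gaussian coefficients. Writing $\beta^j,\alpha^j$ for their entries, we have*
$$\det(iR)=\mathbb E\,\prod_{j=1}^d i\,(\beta^j+\alpha^j)\wedge(\bar\beta^j-\bar\alpha^j).\tag{2}$$
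*The form being averaged is always nonnegative.*

*Proof.* The forms $\beta^j+\alpha^j$ are linear in the Gaussian variables, and the forms $\bar\beta^k-\bar\alpha^k$ are antilinear. The expectation of their wedge product is $R_{jk}$. Wick's formula therefore evaluates the right side of (2) as $\sum_\sigma\operatorname{sgn}(\sigma)\prod_j iR_{j\sigma(j)}$, the sign coming from reordering one-forms. This proves (2).

Write $\beta=B\,dz$ and $\alpha=A\,d\bar z$. The form being averaged is
$$\det\begin{pmatrix}B&A\\-\bar A&\bar B\end{pmatrix}\prod_j i\,dz_j\wedge d\bar z_j .$$
This matrix is the complex form of a quaternionic matrix. Its determinant is real, and it is nonnegative because $GL_d(\mathbb H)$ is connected. ∎

Condition (1) is the semipositive form of Finski's decomposable positivity. The sign of $\det(iR)$ is due to Bott and Chern [BC] when there are no $\alpha_b$, and to Finski [F] when there are no $\beta_a$. Wan [W] treats certain mixed cases.

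**Proposition 3.** *For every irreducible closed $Z\subset X$, the form $c_d(Q)$ is nonnegative on the smooth locus of $\bar\Lambda_Z$, and it is not identically zero there.*

*Proof.* By homogeneity we may compute over a point with $y=1$. We have $T^*\mathfrak H_g=\operatorname{Sym}^2E$, where $E$ is the trivial bundle with frame $e_1,\dots,e_g$ and metric $y$. At our point,
$$R_E=\bar\partial(y^{-1}\partial y)=-\tfrac14\,d\bar\tau\wedge d\tau=-\sum_a\alpha_a\wedge\alpha_a^*,\qquad \alpha_a=\tfrac12\,d\bar\tau\,e_a .$$
Hence
$$R_{T^*X}=-\sum_{a,b}\alpha_{ab}\wedge\alpha_{ab}^*,\qquad \alpha_{ab}=(\alpha_a\otimes e_b+e_b\otimes\alpha_a)/\sqrt2 .$$
By the curvature formula for a quotient, $R_Q$ is obtained by projecting the $\alpha_{ab}$ to $Q$ and adding $\beta_0\wedge\beta_0^*$. Here $\beta_0$ is the second fundamental form of $\mathcal O_P(-1)$, which has type $(1,0)$. So $R_Q$ has the form (1) on each tangent space of $\bar\Lambda_Z$, and Lemma 2 gives nonnegativity.

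Now take the zero covector at a smooth point of $Z$, and let $m=\dim Z$. There $Q=T^*X$ and $\beta_0=d\xi$. Choose unitary coordinates $z_j$ on the tangent space of $X$, with $Z$ tangent to the first $m$ axes, and dual coordinates $\xi_j$. One value of the pair $(\alpha,\beta)$ on the tangent space of $\Lambda_Z$ is
$$\alpha=\sqrt2\sum_a\alpha_{aa}=d\bar\tau=(d\bar z_1,\dots,d\bar z_m,0,\dots,0),\qquad \beta=(0,\dots,0,d\xi_{m+1},\dots,d\xi_d).$$
For this value the product in (2) is strictly positive. By continuity, so is the average. ∎

## 3. The Gauss–Bonnet formula

As in Harder's theorem for the constant sheaf [H], we cut off with an exhaustion function that has bounded derivatives. Write $A[a]=a^tAa$, and let $c,C$ denote positive constants. The first lemma is the classical description of degenerating period matrices. We include its proof for completeness.

**Lemma 4.** *Let $f:Y\to X$ be a proper morphism, with $Y$ smooth. Let $\bar Y$ be any smooth compactification with normal crossing boundary. Take a unit polydisc centred at a boundary point, with boundary $z_1\cdots z_r=0$, and write $z_j=e^{2\pi iw_j}$ for $j\le r$. Up to the action of $Sp_{2g}(\mathbb Z)$, the map $f$ lifts to*
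$$\tau=\sum_{j\le r}w_jN_j+\psi(z).$$
*Here $\psi$ is holomorphic on the polydisc, and the $N_j\geq0$ are integral symmetric matrices, not all zero. Moreover $y\ge c$ near $z=0$.*

*Proof.* Let $T_j\in\Gamma(3)$ be the commuting local monodromies. By the Schwarz lemma, $T_j$ moves suitable points of $\mathfrak H_g$ arbitrarily little, so its eigenvalues have modulus $1$. The integral matrix $(T_j-1)/3$ then has spectral radius less than $1$, so it is nilpotent. Thus the $T_j$ are unipotent and preserve a common rational Lagrangian. In a suitable integral symplectic basis, $T_j\tau=U_j^t\tau U_j+N_j$ with $U_j$ unipotent.

For $0\ne a\in\mathbb Z^g$, the function $H=y[a]$ is positive and harmonic in $w_j$. The Poisson formula gives $\int_{\mathbb R}H(s+i)(1+s^2)^{-1}ds<\infty$. If $U_ja\ne a$, then $H(w_j+m)=y[U_j^ma]$ grows at least quadratically in $m$, uniformly for $w_j\in[i,i+1]$. This is a contradiction. So $U_j=1$, and $\psi=\tau-\sum w_jN_j$ is single valued.

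The bounded function $e^{2\pi i\tau[a]}$ extends to the polydisc as a monomial times a unit. Comparing winding numbers shows that $N_j[a]\ge0$ and that $\psi[a]$ extends holomorphically. On $\{|z_j|\le\frac12\text{ for all }j\}$, the modulus $e^{-2\pi y[a]}$ is largest on the torus where all $|z_j|=\frac12$. This gives $y\ge c$. If all $N_j$ vanished, $f$ would extend to $z=0$, contradicting properness. ∎

Our exhaustion is the logarithm of the theta function of the period lattice:
$$q_\tau(a,b)=y^{-1}[a+xb]+y[b],\qquad \theta=\sum_{a,b\in\mathbb Z^g}e^{-\pi q_\tau(a,b)},\qquad \rho=\log\theta\ \ge0 .$$
The matrix of $q_\tau$ is symplectic, and $Sp_{2g}(\mathbb R)$ acts on these forms by linear changes of variables. The function $\rho$ is real analytic and invariant under $Sp_{2g}(\mathbb Z)$.

**Lemma 5.**

1. *Each covariant derivative of $\rho$ of positive order is bounded.*
2. *The function $\rho$ is proper on $X$.*
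3. *For each irreducible closed $Z\subset X$, we have $\|\partial\rho-\xi\|\ge c$ for all $\xi\in\Lambda_Z$ lying over the complement of some compact subset of $X$.*

*Proof.* (1) By homogeneity, $\|\nabla^jq(a,b)\|\le C_j\,q(a,b)$, with $C_j$ independent of $\tau,a,b$. Therefore
$$\|\nabla^j\theta\|\le C_j'\sum e^{-\pi q/2}=2^gC_j'\sum e^{-2\pi q}\le 2^gC_j'\,\theta .$$
The equality is Poisson summation, using that $q$ is symplectic. The bounds for $\log\theta$ follow.

(2) Poisson summation in $a$ alone gives
$$\theta=(\det y)^{1/2}\,\Sigma,\qquad \Sigma=\sum_{a,b}\exp\big(-\pi y[a]-\pi y[b]+2\pi i\,a^txb\big).$$
The terms of $\theta$ with $b=0$ already show that $\Sigma\ge1$. In a chart as in Lemma 4, put $t_j=\operatorname{Im}w_j$ and $N=\sum t_jN_j$. As $z\to0$ we have $y=N+O(1)$ and $y\ge c$, so
$$c(1+N)\le y\le N+C,\qquad \|N\|\to\infty .\tag{3}$$
Thus $\rho\ge\frac12\log\det y\to\infty$. Taking $Y=X$ proves (2).

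(3) Take $Y$ to be a resolution of $Z$. In a boundary chart, consider the real vector field $v=\sum t_j\,\partial/\partial t_j$. Since $t_jz_j\to0$, we have $v\tau=iN+o(1)$ as $z\to0$. By (3), the tangent vector $v\tau$ has bounded invariant norm.

Put $\mu=N[a]+N[b]$ and $\lambda=|a|^2+|b|^2$. The $(a,b)$ term of $v\Sigma$ has modulus at most
$$(\pi\mu+o(1)\lambda)\,e^{-c(\mu+\lambda)} .$$
For fixed $(a,b)$, either $\mu$ is identically zero or $\mu\to\infty$. Dominated convergence gives $v\Sigma\to0$. Consequently
$$v\rho=\tfrac12\operatorname{tr}(y^{-1}N)+o(1)\ \ge\ \frac{\|N\|}{2(\|N\|+C)}+o(1)\ \ge\ \tfrac14$$
near $z=0$. A covector $\xi$ conormal to $Z_{\rm reg}$ annihilates $v\tau$, so
$$\tfrac14\le v\rho=2\operatorname{Re}\,(\partial\rho-\xi)(v\tau)\le C\|\partial\rho-\xi\| .$$
Finitely many such neighbourhoods cover $\bar Y\setminus Y$, and their complement is compact. The estimate extends to the closure $\Lambda_Z$ by continuity. ∎

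The group $Sp_{2g}(\mathbb R)$ acts cocompactly on the pullback of $P$ to $\mathfrak H_g$. So for large $k$, the curvature form $\omega$ of $\mathcal O_P(1)\otimes K_X^{k}$ is a Kähler form on $P$, and all invariant tensors are bounded with respect to it.

**Lemma 6.** *Each $\bar\Lambda_Z$ has finite volume for $\omega$.*

*Proof.* Choose a smooth dense affine open $W\subset\Lambda_Z$ over which $\det TX$ has an algebraic frame $\nu$. Embed $W$ as a closed subvariety of an affine space with coordinates $\zeta$. On $W$,
$$\omega=i\partial\bar\partial u,\qquad u=\log(1+\|\xi\|^2)+k\log\|\nu\|^2 .$$

Apply Lemma 4 to $Y=X$, with $\bar Y$ projective. In a boundary chart, $y$ has logarithmic growth and $y^{-1}$ is bounded. The Jacobian $\partial\tau/\partial z$ and its inverse are meromorphic, with poles only on the boundary. So the invariant metric and a Fubini–Study metric bound each other up to a negative power of the chordal distance to the boundary. Hence $e^u$ is bounded by a continuous semialgebraic function on $W$, and therefore by $C(1+|\zeta|^2)^m$ for some $m\geq0$.

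We finish with the usual comparison argument of pluripotential theory. Put $u'=(m+1)\log(1+|\zeta|^2)$. Given a compact $B\subset W$, take a constant $L$ so large that the regularized maximum of $u$ and $u'-L$ equals $u$ near $B$. This maximum is plurisubharmonic and equals $u'-L$ near infinity. Stokes' theorem gives
$$\int_B\omega^d\le\int_W(i\partial\bar\partial u')^d .$$
The right side is a fixed multiple of $\deg W$, independent of $B$. ∎

**Theorem 7.** *For every algebraically constructible complex $F$ on $X$, with $CC(F)=\sum m_S\Lambda_{\bar S}$,*
$$\chi(X,F)=\sum_S m_S\int_{\bar\Lambda_{\bar S}}c_d(Q).$$
*Each integral is strictly positive.*

*Proof.* The integrals converge by Lemma 6 and are positive by Proposition 3. By Lemma 5, formula (B) applies to $\rho$. It remains to show that $I=\operatorname{graph}(\partial\rho)\cdot\Lambda_Z$ equals $\int_{\bar\Lambda_Z}c_d(Q)$.

Let $s$ be the image of $(\partial\rho,1)$ in $Q$. It vanishes transversally, exactly on the graph of $\partial\rho$. So $I$ is the algebraic number of zeros of $s$ on $\bar\Lambda_Z$. At a point of $\bar\Lambda_Z$, the norm $\|s\|$ is at least the distance from $\partial\rho$ to the corresponding fibre of the cone $\Lambda_Z$. Thus $\|s\|\ge c$ on $\bar\Lambda_Z\cap\{\rho\ge t\}$ for large $t$.

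Fix a smooth function $\eta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Near $\bar\Lambda_Z$, define a connection
$$\nabla^te=\nabla e-\eta(\rho-t)\,\frac{\langle e,s\rangle}{\|s\|^2}\,\nabla s .$$
It equals $\nabla$ where $\rho\le t$, and it makes $s$ parallel where $\rho\ge t+1$. By (C), $I=\int_{\bar\Lambda_Z}c_d(\nabla^t)$. By Lemma 5(1) and the lower bound on $\|s\|$, the curvature of $\nabla^t$ is bounded on $\bar\Lambda_Z$ independently of $t$. Therefore
$$\Big|\,I-\int_{\bar\Lambda_Z}c_d(Q)\Big|\le C\operatorname{vol}\big(\bar\Lambda_Z\cap\{\rho\ge t\}\big).$$
The right side tends to $0$ as $t\to\infty$, by Lemma 6. ∎

## 4. Abelian fibrations

**Proposition 8.** *Let $f:Y\to X$ be a proper morphism from a smooth variety, whose reduced fibres are disjoint unions of abelian varieties (possibly points). Then $\chi(Y,K)\ge0$ for every perverse sheaf $K$. The inequality is strict if $f$ is finite and $K\ne0$.*

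*Proof.* First recall from [FK] why a perverse sheaf on an abelian variety has $\chi\ge0$. The cotangent bundle is trivial, so the zero section moves to the graph of a general invariant one-form. That graph meets the effective characteristic cycle in finitely many points, each counting positively. Now apply (B) with $\rho=0$.

By Theorem 7, it suffices to show that $CC(Rf_*K)$ is effective. Choose Whitney stratifications of $Y$ and $X$, adapted to $K$ and $Rf_*K$, such that $f$ maps strata submersively to strata. For $S,o,h$ as in (A),
$$m_S=\chi\big((\Phi_hRf_*K)_o\big)=\chi\big(f^{-1}(o),\Phi_{h\circ f}K\big).$$
Near $o$, the function $h$ has no stratified critical point other than $o$. So the perverse sheaf $\Phi_{h\circ f}K$ is supported on $f^{-1}(o)$, and $m_S\ge0$ by the first paragraph.

If $f$ is finite and $K\ne0$, then $Rf_*K$ is a nonzero perverse sheaf. Hence some $m_S$ is positive. ∎

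## 5. Curves

The Torelli map is not proper, because a Jacobian does not degenerate when a separating loop is pinched. We use the Jacobian of a cover instead. Making loops nonseparating in a cover is the idea behind the level structures of Looijenga [L] and Boggi–Pikaart [BP]. Recording marked points by branching is the Kodaira–Parshin trick.

**Proposition 9.** *If $2g-2+n>0$, some variety $M$, finite étale over $\mathscr M_{g,n}$, admits a finite morphism to some $X_{\tilde g}$.*

*Proof.* For a pointed curve $(C,p_1,\dots,p_n)$, intersect all subgroups of index at most $m$ in $\pi_1(C\setminus\{p_i\})$. This gives a characteristic subgroup of finite index, and hence a branched Galois cover $\tilde C\to C$. By residual finiteness of free groups, we can fix $m\ge2$ so that the ramification index over each $p_i$ is at least $4$. Since $2g-2+\frac34n>0$, Riemann–Hurwitz shows that $\tilde C$ has genus $\tilde g\ge2$.

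Let $M$ parametrize these covers of pointed curves, together with a symplectic level $3$ structure on $J(\tilde C)$. By Serre's lemma, an automorphism of $\tilde C$ fixing a level $3$ structure is trivial. In any family of pointed curves, the cover exists étale locally and is locally unique up to isomorphism. So $M\to\mathscr M_{g,n}$ is locally the quotient of the finite étale space of level structures by the free action of the deck group. Thus $M$ is finite étale over $\mathscr M_{g,n}$. It has trivial stabilizers and is finite over the coarse moduli space, so it is a variety.

The morphism $M\to X_{\tilde g}$ given by $J(\tilde C)$ has finite fibres. Indeed, $J(\tilde C)$ determines $\tilde C$ by Torelli's theorem. The curve $C$ is the quotient by a subgroup of the finite group $\operatorname{Aut}\tilde C$, and the $p_i$ are the branch points.

For properness we use the valuative criterion. Take a family in $M$ over a punctured curve, such that the map to $X_{\tilde g}$ extends over the puncture. The local monodromy on $H_1(\tilde C,\mathbb Z)$ is then trivial. After finite base change, the pointed curves $C$ have a stable limit, and their monodromy is a product of positive Dehn twists about the vanishing cycles. A power of the monodromy of $\tilde C$ is therefore a product of positive twists about all the lifts $\delta_j$ of these cycles. The Picard–Lefschetz formula gives
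$$\sum_j m_j\langle\gamma,\delta_j\rangle^2=0\quad\text{for all }\gamma\in H_1(\tilde C,\mathbb Z),\qquad m_j>0 .$$
So every $\delta_j$ is null-homologous.

Suppose there is a vanishing cycle $\delta\subset C$. If $\delta$ is nonseparating, put $C'=C$. Otherwise, by stability, each side of $\delta$ has positive genus or contains at least two marked points. Each side then has a connected double cover, trivial over $\delta$ and branched at most at marked points. Glue these to a double cover $C'\to C$, in which both lifts of $\delta$ are nonseparating.

In either case $\tilde C\to C$ factors through $C'$. A lift of $\delta$ to $\tilde C$ pushes forward to a nonzero multiple of a nonseparating loop in $C'$, so it is not null-homologous. This is a contradiction.

Hence the stable limit is smooth, and the map to $\mathscr M_{g,n}$ extends. So does the map to its finite cover $M$. ∎

## 6. Proof of Theorem 1

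The product map $X_g\times X_{g'}\to X_{g+g'}$ is finite. It has finite fibres because it is locally the block diagonal embedding. It is proper by Lemma 5(2), since $\rho(\tau\oplus\tau')=\rho(\tau)+\rho(\tau')$.

Cover each factor $\mathscr M_{g,n}$ of $\mathscr X$ as in Proposition 9. Cover each factor $\mathscr A_{g,n}$ by the corresponding abelian scheme over $X_g$. The product $Y$ of these covers is finite étale over $\mathscr X$. It maps properly to a single Siegel modular variety, with reduced fibres that are disjoint unions of abelian varieties. This map is finite if no factor is an $\mathscr A_{g,n}$ with $n>0$. Proposition 8, applied to $K|_Y$, gives both assertions. ∎

**Remark.** The auxiliary Theorem 1.6 of [AP] asserts nonnegativity on the larger stack $\mathscr M^{sc}_{g,n}$ of compact type curves with no two adjacent rational components. That statement cannot be added to Theorem 1. The stack $\mathscr M_{1,3}^{sc}$ is smooth of dimension $3$. Its strata are $\mathscr M_{1,3}$, three copies of $\mathscr M_{1,2}\times\mathscr M_{0,3}$, and $\mathscr M_{1,1}\times\mathscr M_{0,4}$. Using $\chi^{orb}(\mathscr M_{1,n})=(-1)^n(n-1)!/12$, we get
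$$\chi^{orb}(\mathscr M^{sc}_{1,3},\mathbb Q[3])=-\Big(-\frac16+\frac3{12}+\frac1{12}\Big)=-\frac16 .$$
Neither the proof in [AMP] nor the proof above uses that statement.

## References

- [AM] M. Akdenizli, S. Memariansorkhabi, *Euler characteristics of perverse sheaves on complex ball quotients*, arXiv:2611.31124.
- [AMP] D. Arapura, C. Mese, D. Patel, *A higher dimensional log Riemann–Hurwitz inequality and rigidity of covers*, arXiv:2609.13081.
- [AP] D. Arapura, D. Patel, *Nonnegativity of signed Euler characteristics of moduli of curves and abelian varieties*, arXiv:2408.15788.
- [AT] M. Akdenizli, Q.-A. Tran, *Perverse Euler characteristics of Hermitian locally symmetric spaces*, arXiv:2609.10946.
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BC] R. Bott, S. S. Chern, *Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections*, Acta Math. 114 (1965).
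- [BP] M. Boggi, M. Pikaart, *Galois covers of moduli of curves*, Compositio Math. 120 (2000).
- [BSS] J.-P. Brasselet, J. Seade, T. Suwa, *Vector Fields on Singular Varieties*, Lecture Notes in Math. 1987, Springer, 2009.
- [D] A. Dimca, *Sheaves in Topology*, Springer, 2004.
- [F] S. Finski, *On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities*, arXiv:2009.13107.
- [FK] J. Franecki, M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. 104 (2000).
- [H] G. Harder, *A Gauss–Bonnet formula for discrete arithmetically defined groups*, Ann. Sci. École Norm. Sup. (4) 4 (1971).
- [K] M. Kashiwara, *Index theorem for constructible sheaves*, Astérisque 130 (1985).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [L] E. Looijenga, *Smooth Deligne–Mumford compactifications by means of Prym level structures*, J. Algebraic Geom. 3 (1994).
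- [W] X. Wan, *Positivity of Schur forms for strongly decomposably positive vector bundles*, arXiv:2301.03950.
- [WZ] L. Wu, P. Zhou, *Log $\mathcal D$-modules and index theorems*, Forum Math. Sigma 9 (2021), e3.
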